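\documentclass[a4paper,twoside]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\trdeg}{trdeg}

\title{On Reconstructing Point Configurations from the Distribution of
an Arbitrary Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $f$ be any non-constant symmetric rational function of $m$
  points of an irreducible variety. We prove that for large $n$ the
  unlabeled values of $f$ on the $m$-subsets of a generic $n$-point
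  configuration determine the labeled values, up to renumbering the
  points. A suitable choice of $O(n)$ values is enough. For subsets
  drawn at random there is a sharp threshold at $(n/m)\log n$ values,
  whatever $f$ is. As an application, in characteristic zero every
  non-constant symmetric projective invariant suffices by itself to
  reconstruct generic configurations in $\PP^d$. We also obtain a
  reconstruction principle for arbitrary algebraic group actions.
\end{abstract}

\section*{Introduction}

Suppose that $n$ landmarks have been extracted from a photograph of a
flat object. Their coordinates depend on the position of the camera,
and their numbering is accidental. A familiar way of removing both
ambiguities is to choose an invariant $f$ of $m$ points, evaluate it
on $m$-subsets of the landmarks, and keep only the distribution of the
values. In applications one often uses just a random sample of the
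subsets~\cite{OFCD}. This raises two questions. For which invariants
can the configuration be recovered from such data? And how many values
does it take?

Boutin and Kemper treated the first question in three cases.
In~\cite{BK1} they showed that a generic configuration in affine space
can be recovered from the distribution of its distances, and also from
that of its volumes. In~\cite{BK2} they did the same for the
projective plane, using the joint distribution of two invariants $a$
and $b$ of five points. These proofs rest on explicit relations
between the invariants, and they use all $\binom nm$ subsets.

Later work has concentrated on distances. Gortler, Theran and
Thurston~\cite{GTT} proved that in dimension at least two the
unlabeled edge lengths of a generically globally rigid graph determine
a generic configuration; see also~\cite{GGJ}, and~\cite{GGTZ} for
lengths of paths. Lew, Nevo, Peled and Raz~\cite{LNPR} found the
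moment at which a random graph becomes globally rigid. Together these
results answer the second question for distances. On the combinatorial
side, Whitney's theorem that a 3-connected graph is determined by its
cycle matroid~\cite{Whitney} has been extended to other matroids on
graphs by Jord\'an and Kaszanitzky~\cite{JK} and by
Garamv\"olgyi~\cite{Garam}. More general polynomial measurements on
hypergraphs have been studied in~\cite{CMNT,HT}, where the labels of
the values are known.

Here we treat all symmetric algebraic invariants at once. Let $X$ be
an irreducible variety over an algebraically closed field $K$ of any
characteristic, let $m\ge2$, and let
\[
f\colon U\to K^r
\]
be a non-constant regular map on a dense open subset
$U\subseteq X^m$. We assume that $U$ and $f$ are invariant under the
symmetric group $\Sigma_m$. (The case $r>1$ is that of a joint
distribution.) By a \emph{configuration} we mean a tuple
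$P=(P_1,\ldots,P_n)\in X^n$ all of whose subtuples of length $m$ lie
in $U$. For each $m$-subset $e$ of $[n]:=\{1,\ldots,n\}$ we then have
a \emph{value} $f(P_e)$ of $P$.

Call a set $H$ of $m$-subsets of $[n]$ \emph{determining} if the
following holds for all configurations $P$ in some dense open subset
of $X^n$. Whenever $Q$ is a configuration of at most $n$ points such
that every $f(P_e)$ with $e\in H$ occurs somewhere among the values of
$Q$, then $Q$ has exactly $n$ points, and there exists
$\pi\in\Sigma_n$ with
\begin{equation} \label{eqArray}
  f(Q_{\pi(e)})=f(P_e)\quad\text{for all $m$-subsets } e\subseteq[n].
  \tag{$*$}
\end{equation}
Note that $Q$ need not be generic, and that it may realize the given
values on any subsets whatever. So one does not have to know $H$ in
order to use the data. A set containing a determining set is
determining.

Our main result is that for \emph{every} $f$ and all large $n$ there
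are determining sets, and that they can be very small.
Theorem~\ref{tBand} gives an explicit one with $O(n)$ elements, which
is the best possible order. Theorem~\ref{tRandom} says that a random
set of $N$ subsets is determining with probability tending to~$1$ if
\[
N\ge\frac nm\bigl(\log n+C\log\log n\bigr),
\]
where $C$ depends only on $m$ and $\dim X$. The probability tends
to~$0$ if $N\le\frac nm(\log n-\log\log n)$, simply because some point
is then never sampled. Thus the loss of the labels does not change the
leading term of the sample size.

What remains is the labeled problem of deducing from~\eqref{eqArray}
that $P$ and $Q$ differ by a group element. We take this up in
Section~\ref{sGroups}, in characteristic zero. For the projective
group it turns out that no hypothesis on the invariant is needed
(Corollary~\ref{cProj}). For instance, the invariant $b$
of~\cite{BK2} can be dropped, and about $\frac15n\log n$ random values
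of $a$ can replace the $\binom n5$ pairs used there.
Corollary~\ref{cActions} deals with arbitrary algebraic group actions.

Since we know nothing about the relations satisfied by $f$, we work
with the fields generated by its values. Section~\ref{sFields} shows
that these fields behave uniformly once enough points are present.
Section~\ref{sLabels} contains the central step, a criterion under
which the labels can be recovered. It is verified for two kinds of
sets $H$ in Sections~\ref{sBand} and~\ref{sRandom}. Three ideas are
taken from earlier work. The dimension count which replaces $Q$ by a
generic configuration is used in~\cite{GTT}. Recognizing the edges at
a vertex from the effect of deleting them is in the tradition
of~\cite{Whitney,JK,Garam}. The first half of the proof of
Lemma~\ref{lClosure} is the closure argument of~\cite{LNPR}. Our
results concern uniqueness only, and we do not address the cost of
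computing $P$ from the data.

\section{Adding one point} \label{sFields}

We fix $X$, $U$ and $f$ as above and put $k:=\dim X$ and $s:=k+1$.
Constants may depend on these data, but never on $n$.

Let $\Omega\supset K$ be an algebraically closed field of infinite
transcendence degree over $K$. All subfields that occur contain $K$
and have finite transcendence degree over it. If $E$ is such a field,
a point of an irreducible $K$-variety $V$ with coordinates in $\Omega$
is \emph{generic over $E$} if its transcendence degree over $E$ is
$\dim V$. When no field is named, we mean $K$. Any two generic points
over $E$ are conjugate under $\operatorname{Aut}(\Omega/E)$, and the
fixed field of this group is the perfect closure of $E$. The
\emph{locus} of a point over $E$ is the smallest closed set which
contains it and is defined by equations over $E$.

Choose $P_1,P_2,\ldots\in X(\Omega)$ such that every
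$(P_1,\ldots,P_n)$ is generic, and write $y_e:=f(P_e)$. We have
\begin{equation} \label{eqDepends}
  y_e\ \text{is not algebraic over}\ K(P_u\mid u\in A)
  \quad\text{if}\ e\not\subseteq A.
\end{equation}
Otherwise $f$ would be independent of one of its arguments, hence by
symmetry of all of them.

For a finite set $F$ of $m$-subsets, let $L(F)$ be the perfect closure
of $K(y_e\mid e\in F)$. For a finite set $A$ of indices put
\[
L[A]:=L\left(\tbinom Am\right)\quad\text{and}\quad
\rho(|A|):=\trdeg_KL[A].
\]
By~\eqref{eqDepends}, $\rho(a)$ is strictly increasing for $a\ge m-1$.
We say that $F$ \emph{generates} $A$ if $L[A]\subseteq L(F)$.

We begin with a standard observation.

\begin{lemma} \label{lPin}
  Let $(x,z_1,\ldots,z_s)$ be a generic point of
  $X\times(X^{m-1})^s$. If $x'\in X(\Omega)$ satisfies
  $(x',z_i)\in U$ and $f(x',z_i)=f(x,z_i)$ for all $i$, then
  $f(x',\cdot)=f(x,\cdot)$ as rational maps on $X^{m-1}$.
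\end{lemma}

\begin{proof}
  The tuple $(z_1,\ldots,z_s)$ has transcendence degree at least
  $s(m-1)k-k$ over $K(x,x')$. If no $z_i$ were generic over this
  field, the transcendence degree would be at most $s(m-1)k-s$, which
  is smaller. So the two maps agree at a point which is generic over a
  field of definition of both.
\end{proof}

For $v\notin A$, a \emph{fan} from $v$ into $A$ is a collection of $s$
subsets of $A\cup\{v\}$ of size $m$ which contain $v$ and are
otherwise pairwise disjoint. By Lemma~\ref{lPin}, the values on a fan
determine all values at $v$ if the points $P_u$ with $u\in A$ are
known. The next lemma says that for large $A$ it is enough to know
their values.

\begin{lemma} \label{lAdd}
  There exists an integer $a_0\ge(s+1)(m-1)$ with the following
  properties.
  \begin{enumerate}
  \item If $|A|\ge a_0$ and $F$ is a fan from $v$ into $A$, then
    $\binom Am\cup F$ generates $A\cup\{v\}$.
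  \item The difference $\rho(a+1)-\rho(a)$ is constant for $a\ge a_0$.
  \item If $|A\cap B|\ge a_0$, then every element that is algebraic
    over both $L[A]$ and $L[B]$ is algebraic over $L[A\cap B]$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Only generic points are involved, so we may assume that $X$ is
  affine. Put $b:=(s+1)(m-1)$. The loci of $(P_1,\ldots,P_b)$ over the
  fields $L[\{1,\ldots,a\}]$ form a descending chain of closed subsets
  of $X^b(\Omega)$. Choose $a_0\ge b$ such that the chain is constant
  from $a_0$ on. By symmetry, if $|A|\ge a_0$, $v\notin A$, and
  $B\subseteq A$ has $b$ elements, then $P_B$ has the same locus $Z$
  over $L[A]$ and over $L[A\cup\{v\}]$.

  To prove~(a), put $E:=L(\binom Am\cup F)$. Let $y$ be a coordinate
  of $y_e$, where $v\in e\subseteq A\cup\{v\}$. Choose $B$ such that
  $B\cup\{v\}$ contains $e$ and all members of $F$. An automorphism
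  fixing $E$ and $P_B$ sends $P_v$ to a point $x'$ with
  $f(x',\cdot)=f(P_v,\cdot)$, by Lemma~\ref{lPin}. It therefore fixes
  $y$. Hence
  \[
  \beta(P_B)\,y^q=\alpha(P_B)\quad\text{and}\quad\beta(P_B)\ne0,
  \]
  where $\alpha$ and $\beta$ are polynomials over $E$, and $q$ is $1$
  or a power of the characteristic. The polynomial $y^q\beta-\alpha$
  has coefficients in $L[A\cup\{v\}]$, so it vanishes on $Z$. Now let
  $\sigma$ be any automorphism fixing $E$. Then $\sigma(Z)=Z$, since
  $L[A]\subseteq E$. Thus $\sigma(y)^q\beta-\alpha$ also vanishes on
  $Z$, and evaluation at $P_B$ gives $\sigma(y)=y$. As $E$ is perfect,
  $y\in E$.

  By~(a), for $|A|=a\ge a_0$ the number $\rho(a+1)-\rho(a)$ is the
  transcendence degree of $(y_e)_{e\in F}$ over $L[A]$. We may keep
  $v$ and $F$ fixed while enlarging $A$, so this number is
  non-increasing in $a$. After increasing $a_0$ we obtain~(b).

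  For~(c), add the elements of $B\setminus A$ to $A$ one at a time,
  using fans into $A\cap B$. By~(a), the compositum of $L[A]$ and
  $L[B]$ has transcendence degree $\rho(|A\cup B|)$. So the
  intersection of their algebraic closures has transcendence degree at
  most
  \[
  \rho(|A|)+\rho(|B|)-\rho(|A\cup B|)=\rho(|A\cap B|),
  \]
  where we used~(b). Since this intersection contains $L[A\cap B]$,
  the claim follows.
\end{proof}

We keep $a_0$ for the rest of the paper.

\section{Recovering the labels} \label{sLabels}

From now on we regard a set $H$ of $m$-subsets of $[n]$ as a
hypergraph and speak of vertices and edges. We write $\deg v$ for the
number of edges containing $v$, and $\delta$ and $\Delta$ for the
smallest and the largest degree. The largest number of edges
containing two given distinct vertices is denoted by $\kappa$.

Call $H$ \emph{resilient} if $\delta\ge1$, $m|H|>4a_0\Delta$, and for
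every $D\subseteq H$ with $|D|\le\Delta$ there exists $W\subseteq[n]$
such that
\begin{itemize}
\item[(R1)] $H\setminus D$ generates $[n]\setminus W$,
\item[(R2)] $\sum_{v\in W}\deg v\le\frac32|D|$, and
\item[(R3)] if $|W|\ge2$, then $\deg v<|D|$ for all $v\in W$.
\end{itemize}
Informally, deleting a few edges loses only those vertices whose edges
have largely been deleted. Taking $D=\emptyset$ shows that a resilient
$H$ generates $[n]$. Moreover, $n>4a_0$, since $m|H|\le n\Delta$.

\begin{theorem} \label{tCriterion}
  Every resilient hypergraph is determining.
\end{theorem}

\begin{proof}
  By Chevalley's theorem, the configurations which violate the
  condition in the definition of a determining set form a
  constructible subset of $X^n$. So it suffices to verify the
  condition over $\Omega$ for the generic point $P=(P_1,\ldots,P_n)$.
  Let $Q$ be a configuration of $n'\le n$ points over $\Omega$, and
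  suppose that for each $e\in H$ we have an $m$-subset
  $e'\subseteq[n']$ with $f(Q_{e'})=y_e$.

  We first pass to a generic configuration. Let $R\in X^n(\Omega)$ be
  generic, and let $V$ be the locus of $(f(R_{e'}))_{e\in H}$ over
  $K$. This is an irreducible variety of dimension at most $\rho(n)$.
  It contains $(y_e)_{e\in H}$, because $Q$ is a specialization of
  $(R_1,\ldots,R_{n'})$. But $(y_e)_{e\in H}$ has transcendence degree
  $\rho(n)$, as $H$ generates $[n]$. So it is a generic point of $V$.
  After applying an automorphism to $R$, we may thus assume
  \[
  f(R_{e'})=y_e\quad\text{for all } e\in H.
  \]
  Let $L_R[A]$ be defined like $L[A]$, with $R$ in place of $P$.
  Lemma~\ref{lAdd} applies to these fields as well.

  For $j\in[n]$ put $D_j:=\{e\in H\mid j\in e'\}$. Then
  \begin{equation} \label{eqCount}
    \sum_{j=1}^n|D_j|=m|H|=\sum_{v=1}^n\deg v.
  \end{equation}
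  Call $j$ \emph{light} if $|D_j|\le\Delta$, and in this case let
  $W_j$ be a set satisfying (R1)--(R3) for $D_j$. For all other $j$
  put $W_j:=[n]$. For light $j$ we have
  \begin{equation} \label{eqIncl}
    L\bigl[[n]\setminus W_j\bigr]\subseteq L(H\setminus D_j)
    \subseteq L_R\bigl[[n]\setminus\{j\}\bigr].
  \end{equation}

  We claim that the sets $W_j$ satisfy Hall's condition. Assume the
  contrary, and take a minimal $J\subseteq[n]$ such that
  $W:=\bigcup_{j\in J}W_j$ has fewer than $|J|$ elements. All $j\in J$
  are light. Suppose first that $|J|\le n-a_0$. By~\eqref{eqIncl} and
  repeated use of Lemma~\ref{lAdd}(c), all elements of
  $L[[n]\setminus W]$ are algebraic over $L_R[[n]\setminus J]$. Hence
  $\rho(n-|W|)\le\rho(n-|J|)$, which contradicts $|W|<|J|$.

  So $|J|>n-a_0$. By the minimality of $J$ we have
  $|W|=|J|-1\ge n-a_0$. Furthermore, every $v\in W$ lies in at least
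  two of the sets $W_j$ with $j\in J$; if it lay in only one, we could
  delete that $j$ from $J$. Now~\eqref{eqCount} and~(R2) give
  \[
  m|H|\ge\sum_{j\in J}|D_j|\ge\frac23\cdot2\sum_{v\in W}\deg v
  \ge\frac43\bigl(m|H|-a_0\Delta\bigr).
  \]
  This contradicts $m|H|>4a_0\Delta$, and the claim is proved.

  By Hall's marriage theorem there exists $\pi\in\Sigma_n$ with
  $v\in W_{\pi(v)}$ for all $v$. Let $j=\pi(v)$, and suppose that
  $|D_j|\le\deg v$. Then $j$ is light, and $W_j=\{v\}$ by~(R3). The
  two outer fields in~\eqref{eqIncl} both have transcendence degree
  $\rho(n-1)$. So $y_e$ is algebraic over $L[[n]\setminus\{v\}]$ for
  every $e\in H\setminus D_j$, and~\eqref{eqDepends} shows that
  $v\notin e$. Thus $D_j$ contains all edges at $v$, and by its size
  it consists of exactly these edges. In particular,
  $|D_{\pi(v)}|<\deg v$ never happens. By~\eqref{eqCount} we then have
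  $|D_{\pi(v)}|=\deg v$ for all $v$, so
  \[
  D_{\pi(v)}=\{e\in H\mid v\in e\}\quad\text{for all } v\in[n].
  \]
  This means that $e'=\pi(e)$ for all $e\in H$. Since $\delta\ge1$, it
  also follows that $n'=n$.

  Finally, we return to $Q$. Let $y$ be a coordinate of $y_{e_0}$,
  where $e_0\subseteq[n]$ is any $m$-subset. Since $H$ generates
  $[n]$, we have an equation
  \[
  \beta\bigl((y_e)_{e\in H}\bigr)\,y^q=
  \alpha\bigl((y_e)_{e\in H}\bigr),\qquad
  \beta\bigl((y_e)_{e\in H}\bigr)\ne0,
  \]
  with polynomials $\alpha,\beta$ over $K$ and with $q$ as in the
  proof of Lemma~\ref{lAdd}. As $P$ is generic, the equation is an
  identity between regular functions on the set of all configurations.
  Evaluate it at $(Q_{\pi(1)},\ldots,Q_{\pi(n)})$, which has the same
  values on $H$ as $P$. We obtain $f(Q_{\pi(e_0)})=y_{e_0}$, as
  required.
\end{proof}

The following lemma divides the verification of resilience into an
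algebraic and a combinatorial part. For $W\subseteq[n]$, let
$\lambda(W)$ be the number of edges having at least two vertices in
$W$.

\begin{lemma} \label{lResilient}
  Put $t:=s(m-1)\kappa$, and assume $\delta\ge3t$ and
  $m|H|>4a_0\Delta$. Suppose that for some $w_0\le n-a_0$ the
  following hold.
  \begin{itemize}
  \item[(A)] For every $D\subseteq H$ with $|D|\le\Delta$, the set
    $H\setminus D$ generates some set of at least $n-w_0$ vertices.
  \item[(B)] For every $W\subseteq[n]$ with $2\le|W|\le w_0$ and every
    $v\in W$,
    \[
    t|W|+m\lambda(W)\le\frac13\sum_{u\in W\setminus\{v\}}\deg u.
    \]
  \end{itemize}
  Then $H$ is resilient.
\end{lemma}

\begin{proof}
  Given $D$, let $W$ be the complement of a largest set generated by
  $H\setminus D$. Then (R1) holds, and $|W|\le w_0$. Each $v\in W$
  lies in fewer than $t$ edges of $H\setminus D$ that meet $W$ only in
  $v$. Indeed, an edge at $v$ shares a second vertex with at most
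  $(m-1)\kappa$ edges at $v$, itself included. So from $t$ such edges
  we could select a fan greedily, and Lemma~\ref{lAdd}(a) would give a
  larger generated set. It follows that
  \[
  \sum_{v\in W}\deg v\le|D|+t|W|+m\lambda(W).
  \]
  If $W=\{v\}$, this yields $|D|\ge\deg v-t\ge\frac23\deg v$. If
  $|W|\ge2$, then~(B) yields
  $|D|\ge\deg v+\frac23\sum_{u\in W\setminus\{v\}}\deg u$ for each
  $v\in W$. So (R2) and (R3) hold in all cases.
\end{proof}

\section{The case of a band} \label{sBand}

Identify $[n]$ with $\ZZ/n\ZZ$. For $n\ge2w$, let $H_{n,w}$ consist of
all $m$-subsets that are contained in some run of $w$ consecutive
residues. It has $n\binom{w-1}{m-1}$ edges.

\begin{theorem} \label{tBand}
  There exists $w$ such that $H_{n,w}$ is determining for all
  $n\ge2w$.
\end{theorem}

\begin{proof}
  We apply Lemma~\ref{lResilient} with $w_0:=2m^2(6a_0)^{m-1}$ and
  with $w$ a large multiple of~$6$. We have
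  \[
  \delta=\Delta=m\binom{w-1}{m-1}\le mw^{m-1}\quad\text{and}\quad
  \kappa\le(2w)^{m-2},
  \]
  so $\delta/\kappa\to\infty$ as $w\to\infty$. Since
  $\lambda(W)\le|W|^2\kappa$ and $m|H_{n,w}|=n\Delta$, all hypotheses
  except~(A) hold for large $w$.

  To prove~(A), let $|D|\le\Delta$. Cut $[n]$ into intervals of
  lengths between $w/6$ and $w/3$. Choose a random $a_0$-subset of
  each interval, independently, and let $A$ be the union of these
  subsets. Any $i$ given vertices lie in $A$ with probability at most
  $(6a_0/w)^i$. So the expected number of edges of $D$ inside $A$ is
  at most $m(6a_0)^m/w$, which is less than $1/2$ for large $w$. Call
  a vertex $v$ \emph{spoiled} if there exists $e\in D$ with $v\in e$
  and $e\setminus\{v\}\subseteq A$. The expected number of spoiled
  vertices is at most $m\Delta(6a_0/w)^{m-1}\le w_0/2$. By Markov's
  inequality we can fix $A$ such that it contains no edge of $D$ and
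  at most $w_0$ vertices are spoiled.

  Every $m$-subset of $A$ which lies within two adjacent intervals is
  an edge of $H_{n,w}\setminus D$. Start with the part of $A$ in the
  first interval, and add the other elements of $A$ in order, using
  fans into the preceding interval. Lemma~\ref{lAdd}(a) shows that
  $H_{n,w}\setminus D$ generates $A$. Every vertex outside $A$ that is
  not spoiled can then be added by a fan into the part of $A$ in its
  own interval. This proves~(A), and Theorem~\ref{tCriterion}
  completes the proof.
\end{proof}

In particular, we obtain the reconstruction principle of Boutin and
Kemper, in the form~\eqref{eqArray}, for every $f$.

\begin{cor} \label{cFull}
  For all sufficiently large $n$ there is a dense open set of
  configurations $P\in X^n$ with the following property. Every
  configuration $Q\in X^n$ which has the same distribution of values
  as $P$ satisfies~\eqref{eqArray} for some $\pi\in\Sigma_n$.
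\end{cor}

\begin{remark} \label{rIsolated}
  A determining set has no vertex of degree~$0$, so it has at least
  $n/m$ edges. Indeed, if $v$ lies in no edge, we can move $P_v$
  without changing the values on $H$. By~\eqref{eqDepends}, for $P$ in
  a dense open set this can be done so as to create a value that $P$
  does not have.
\end{remark}

\section{The case of a random sample} \label{sRandom}

In this section $H$ is chosen uniformly among the sets of $N$ edges on
$[n]$, and $M:=\binom nm$. Until the statement of
Theorem~\ref{tRandom} we take
\[
N:=\Bigl\lceil\frac nm(\log n+C\log\log n)\Bigr\rceil
\quad\text{with}\quad C:=36sm+1.
\]
An event holds \emph{with high probability} if its probability tends
to~$1$ as $n\to\infty$. We use the Chernoff bounds for a binomial or
hypergeometric variable $Y$ with mean $\mu$
(see~\cite[Section~2.1]{JLR}):
\begin{equation} \label{eqChernoff}
  \Pr(Y\le x)\le \mathrm e^{-\mu}(\mathrm e\mu/x)^x\ \ (0<x\le\mu),
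  \qquad
  \Pr(Y\ge x)\le(\mathrm e\mu/x)^x\ \ (x\ge\mu).
\end{equation}
We also need B\'ezout's inequality~\cite{Heintz}: if a closed subset
of affine $\ell$-space is defined by any number of polynomials of
degree at most $c\ge1$, then the degrees of its irreducible components
add up to at most $c^\ell$.

\begin{lemma} \label{lBezout}
  There is a constant $C_1$ with the following property. Let $F$ be a
  set of $m$-subsets of $[n]$, and let $\overline F$ consist of all
  $m$-subsets $e\subseteq[n]$ for which $y_e$ is algebraic over
  $L(F)$. Then $[L(\overline F):L(F)]\le C_1^n$.
\end{lemma}

\begin{proof}
  We may assume that $X$ is affine. Write the coordinates of $f$ as
  quotients of polynomials with a common denominator. Let $\Phi$ be
  the set of all $Q\in X^n(\Omega)$ such that this denominator
  vanishes at no $Q_e$, and $f(Q_e)=y_e$ for $e\in F$. It is open in a
  closed subset of an affine space of dimension $O(n)$, defined by
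  equations of bounded degree. So $\Phi$ has at most $C_1^n$
  irreducible components.

  For $Q\in\Phi$, the field $K(Q)$ contains the $y_e$ with $e\in F$.
  Hence $Q$ has transcendence degree at most $nk-\trdeg_KL(F)$ over
  $L(F)$, with equality for $Q=P$. Therefore the locus of $P$ over the
  algebraic closure of $L(F)$ meets $\Phi$ in a component. On this
  component we have $f(Q_e)=y_e$ for all $e\in\overline F$. The
  automorphisms over $L(F)$ permute the components, so the tuple
  $(y_e)_{e\in\overline F}$ has at most $C_1^n$ conjugates over the
  perfect field $L(F)$.
\end{proof}

\begin{lemma} \label{lClosure}
  Fix $0<\eta<1$. With high probability, for every $D\subseteq H$ with
  $|D|\le10\log n$ the set $H\setminus D$ generates a set of at least
  $(1-\eta)n$ vertices.
\end{lemma}

\begin{proof}
  Put $\theta:=\eta/\bigl(2\binom{a_0+1}m\bigr)$ and
  $\ell:=\lfloor N/3\rfloor$. List the edges of $H$ in random order,
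  and delete those in a fixed set $D$ of at most $10\log n$ positions.
  What remains is a uniformly random sequence of at least $2\ell$
  distinct edges. We reveal them one at a time, in two rounds of
  length $\ell$.

  In the first round, as long as more than $\theta M$ of the $y_e$ are
  not algebraic over the field generated by the values revealed so
  far, the next edge raises the transcendence degree with conditional
  probability at least $\theta$. The transcendence degree can rise at
  most $nk$ times. Since $\ell/n\to\infty$, comparison with a binomial
  variable and~\eqref{eqChernoff} show the following for large $n$.
  With probability at least $1-\mathrm e^{-n}$, the set $F$ of edges
  of the first round satisfies $|\overline F|\ge(1-\theta)M$.

  In the second round we start with $L(F)$ and adjoin $y_e$ whenever
  the revealed edge $e$ lies in $\overline F$. As long as more than
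  $\theta M$ of the $y_e$ with $e\in\overline F$ lie outside the
  current field, the next edge at least doubles its degree over $L(F)$
  with conditional probability at least $\theta$. By
  Lemma~\ref{lBezout} this can happen at most $n\log_2C_1$ times. So,
  except with probability $2\mathrm e^{-n}$ in total, the set
  \[
  F^*:=\Bigl\{e\in\tbinom{[n]}m\Bigm| y_e\ \text{has its coordinates
  in}\ L(H\setminus D)\Bigr\}
  \]
  has at least $(1-2\theta)M$ elements. There are only
  $\exp(O(\log^2n))$ choices for the deleted positions. Hence with
  high probability this holds for all $D$ at once.

  Now take such a set $F^*$. For a random $a_0$-set $A$ and a random
  vertex $v\notin A$, the probability that $F^*$ misses some
  $m$-subset of $A\cup\{v\}$ is at most
  $2\theta\binom{a_0+1}m=\eta$. So we can fix $A$ such that this
  happens for at most $\eta(n-a_0)$ vertices $v$. Then $H\setminus D$
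  generates $A$, and by Lemma~\ref{lAdd}(a) all the other vertices can
  be added by fans into $A$.
\end{proof}

Call a vertex \emph{small} if its degree is less than
$\frac1{100}\log n$, and \emph{large} otherwise. The next lemma
collects standard properties of random hypergraphs.

\begin{lemma} \label{lRandom}
  Put $\xi:=1/(2400m)$. There exists $0<\eta<1$ such that the
  following hold with high probability.
  \begin{enumerate}
  \item $36sm\le\delta\le\Delta\le10\log n$ and $\kappa\le2$.
  \item No two small vertices lie in one edge, or in two edges that
    intersect.
  \item $\lambda(W)\le\xi|W|\log n$ for all $W$ with $|W|\le\eta n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The degree of a vertex is hypergeometric with mean
  $\log n+C\log\log n+o(1)$. By~\eqref{eqChernoff} it is at most
  $36sm=C-1$ with probability $O(1/(n\log n))$, and at least
  $10\log n$ with probability $O(n^{-2})$. Two given vertices lie in
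  three common edges with probability $O((\log n/n)^3)$. This
  proves~(a).

  The expected number of edges, and of pairs of intersecting edges, is
  $O(n\log^2n)$. Condition on the presence of one such edge or pair,
  and take two vertices in it. The number of further edges containing
  either vertex is hypergeometric with mean $(2+o(1))\log n$.
  By~\eqref{eqChernoff} it is less than $\frac1{50}\log n$ with
  probability $O(n^{-3/2})$. This proves~(b).

  If $|W|=i\le\eta n$, then $\lambda(W)$ is hypergeometric with mean
  at most $Nm^2(i/n)^2\le m^2\eta\,i\log n$. So for small $\eta$,
  \[
  \Pr\bigl(\lambda(W)\ge\xi i\log n\bigr)\le
  (\mathrm e\,m^2\eta/\xi)^{\xi i\log n}\le n^{-2i}.
  \]
  Summing over the at most $n^i$ sets of each size $i\ge1$ gives~(c).
\end{proof}

We can now prove the main result of the paper.

\begin{theorem} \label{tRandom}
  Let $H$ be a uniformly random set of $N$ subsets of $[n]$ of
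  size~$m$, and put $C:=36m(\dim X+1)+1$.
  \begin{enumerate}
  \item If $N\ge\frac nm(\log n+C\log\log n)$, then with high
    probability $H$ is determining.
  \item If $N\le\frac nm(\log n-\log\log n)$, then with high
    probability $H$ is not determining.
  \end{enumerate}
\end{theorem}

\begin{proof}
  For~(a) it suffices, by monotonicity, to treat the value of $N$
  fixed at the beginning of this section. Take $\eta$ from
  Lemma~\ref{lRandom}, and assume that the conclusions of
  Lemmas~\ref{lClosure} and~\ref{lRandom} hold. We apply
  Lemma~\ref{lResilient} with $w_0:=\lfloor\eta n\rfloor$. Since
  $t\le2sm$, we have $\delta\ge12(t+m)$. For large $n$ we also have
  $m|H|>4a_0\Delta$ and $w_0\le n-a_0$. Condition~(A) is
  Lemma~\ref{lClosure}.

  To verify~(B), let $2\le|W|\le w_0$ and $v\in W$. Put
  $W':=W\setminus\{v\}$ and $S:=\sum_{u\in W'}\deg u$. Let $h$ and
  $h'$ be the numbers of large vertices in $W$ and in $W'$. By
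  Lemma~\ref{lRandom}(b), no edge contains two small vertices, and a
  large vertex shares edges with at most one small vertex. Using
  $\kappa\le2$ and Lemma~\ref{lRandom}(c), we obtain
  \[
  \lambda(W)\le(\xi\log n+2)h.
  \]
  If $h'\ge1$, then $h\le2h'$, so for large $n$
  \[
  t|W|\le2t|W'|\le\frac S6\quad\text{and}\quad
  m\lambda(W)\le\Bigl(\frac{\log n}{1200}+4m\Bigr)h'\le\frac S6.
  \]
  If $h'=0$, then $W$ has at most one large vertex, so
  $\lambda(W)\le2$ and
  \[
  t|W|+m\lambda(W)\le2(t+m)|W'|\le\frac S3.
  \]
  Thus $H$ is resilient, and~(a) follows from
  Theorem~\ref{tCriterion}.

  For~(b) we may assume
  $N=\lfloor\frac nm(\log n-\log\log n)\rfloor$. A given vertex has
  degree~$0$ with probability $p=(1+o(1))(\log n)/n$, and two given
  vertices both have degree~$0$ with probability $(1+o(1))p^2$. By
  Chebyshev's inequality there is a vertex of degree~$0$ with high
  probability. Now apply Remark~\ref{rIsolated}.
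\end{proof}

\begin{remark}
  Equation~\eqref{eqArray} implies that $P$ and $Q$ have the same
  distribution of values. So whenever the full distribution of $f$ is
  known to determine a generic configuration up to a group, the
  samples of Theorems~\ref{tBand} and~\ref{tRandom}(a) do so as well.
  This applies to the squared volumes of~\cite{BK1}, and to the pair
  $(a,b)$ of~\cite{BK2} in every characteristic other than~$2$.
\end{remark}

\section{Projective and other groups} \label{sGroups}

In this section $K$ has characteristic zero. Let an algebraic group
$G$ act on $X$, and suppose that $U$ and $f$ are invariant under the
diagonal action. We say that $f$ \emph{recognizes} $G$ if the
following two conditions hold.
\begin{itemize}
\item[(S1)] If $x\in X(\Omega)$ is generic and $x'\in X(\Omega)$
  satisfies $f(x',\cdot)=f(x,\cdot)$, then $x'=x$.
\item[(S2)] Every birational map $\varphi$ of $X$ over $\Omega$ with
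  $f(\varphi(x_1),\ldots,\varphi(x_m))=f(x_1,\ldots,x_m)$ is given by
  an element of $G(\Omega)$.
\end{itemize}
In~(S1) it is understood that $(x',z)\in U$ for some $z$. The
conditions say that $f$ distinguishes points and has no symmetries
besides those in $G$.

\begin{theorem} \label{tGroup}
  Assume that $f$ recognizes $G$. Let $n$ be sufficiently large, and
  let $H$ be determining (for example, as in Theorem~\ref{tBand}
  or~\ref{tRandom}(a)). Then the following holds for all $P$ in a
  dense open subset of $X^n$. If $Q$ is a configuration of at most $n$
  points and every $f(P_e)$ with $e\in H$ is a value of $Q$, then
  there exist $\pi\in\Sigma_n$ and $g\in G$ with
  \[
  Q_{\pi(i)}=g(P_i)\quad\text{for all } i\in[n].
  \]
\end{theorem}

\begin{proof}
  As before, we may take $P$ to be generic and work over $\Omega$.
  After renumbering $Q$ we have $f(Q_e)=f(P_e)$ for all $e$. Put
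  $b:=s(m-1)$. Let $B$ be a set of $b$ indices, divided into blocks
  $l_1,\ldots,l_s$ of size $m-1$, and let $v\notin B$. By
  Lemma~\ref{lPin} and~(S1),
  \begin{equation} \label{eqUnique}
    P_v\ \text{is the only point $x$ with}\
    f(x,P_{l_i})=f(P_v,P_{l_i})\ \text{for all } i.
  \end{equation}
  So $K(P)$ is generated by $P_B$ and the values of $P$. Hence
  $\trdeg_KK(Q)\ge\rho(n)\ge nk-bk$. It follows that at most $bk$ of
  the points $Q_v$ fail to be generic over their predecessors.
  Discarding these, we obtain a set $A_1$ of at least $n-bk$ indices
  such that $Q_{A_1}$ is generic. Choose $B\subseteq A_1$ and put
  $E:=K(P_B,Q_B)$. In the same way, by discarding at most $bk$ further
  indices we obtain $A\subseteq A_1\setminus B$ such that $P_A$ is
  generic over $E$. For large $n$ we have $|A|\ge b\ge m$.

  Let $v\in A$. Since $(Q_v,Q_B)$ is generic, \eqref{eqUnique} holds
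  for $Q$ as well. So $Q_v$ is the only solution $x$ of the equations
  $f(x,Q_{l_i})=f(P_v,P_{l_i})$, and therefore it is rational over
  $E(P_v)$. Likewise $P_v$ is rational over $E(Q_v)$. Thus
  $Q_v=\varphi(P_v)$ for a birational map $\varphi$ defined over $E$.
  The $P_v$ with $v\in A$ are conjugate over $E$, so by the uniqueness
  of the solution $\varphi$ does not depend on $v$. Taking an
  $m$-subset $e\subseteq A$, we see from $f(Q_e)=f(P_e)$ that
  $\varphi$ preserves $f$. By~(S2) there exists $g\in G(\Omega)$ with
  $Q_v=g(P_v)$ for all $v\in A$.

  Finally, let $v\notin A$. For every $(m-1)$-subset $l\subseteq A$ we
  have
  \[
  f(g^{-1}(Q_v),P_l)=f(Q_v,Q_l)=f(P_v,P_l).
  \]
  Applying~\eqref{eqUnique} with blocks inside $A$ gives
  $g^{-1}(Q_v)=P_v$.
\end{proof}

\begin{cor} \label{cProj}
  Let $X=\PP^d$ and $G=\PGL_{d+1}$. Then every non-constant symmetric
  $G$-invariant $f$ recognizes $G$. So the conclusion of
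  Theorem~\ref{tGroup} holds for every such $f$.
\end{cor}

\begin{proof}
  Suppose that $f(x',\cdot)=f(x,\cdot)$ for two distinct points. Since
  $G$ is doubly transitive, this then holds for any two points. So $f$
  does not depend on its first argument, contrary
  to~\eqref{eqDepends}. This proves~(S1).

  Let $\Gamma$ be the group of all birational maps over $\Omega$ that
  preserve $f$. We first show that its elements have bounded degree.
  Given $\varphi\in\Gamma$, choose $(z_1,\ldots,z_s)\in(X^{m-1})^s$
  generic over a field of definition of $\varphi$, and consider the
  equations
  \[
  f(x',\varphi(z_i))=f(x,z_i)\qquad(i=1,\ldots,s)
  \]
  in $(x,x')$. For $x$ generic over all these data, Lemma~\ref{lPin}
  and~(S1) show that $x'=\varphi(x)$ is the only solution at which the
  left hand sides are defined. After clearing denominators, the graph
  of $\varphi$ is thus a component of a set defined by equations whose
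  degrees depend only on $f$. By B\'ezout's inequality the degree of
  the graph is bounded, and hence so is the degree of $\varphi$.

  We finish with a standard argument. Take $\varphi\in\Gamma$ of
  maximal degree $c$. It is given by coprime forms of degree $c$,
  whose common zero set $Z$ has codimension at least two. For
  $g\in G(\Omega)$, substitution gives forms of degree $c^2$ for
  $\varphi\circ g\circ\varphi\in\Gamma$. They have a common factor
  only if $g\circ\varphi$ maps some hypersurface into $Z$. Such a
  hypersurface is one of the finitely many that are contracted by
  $\varphi$. Pick a point in the image of each of them, and choose $g$
  so as to move all these points outside $Z$. Then
  $\varphi\circ g\circ\varphi$ has degree $c^2$. By maximality $c=1$,
  so $\Gamma=G(\Omega)$.
\end{proof}

\begin{remark}
  Corollary~\ref{cProj} applies in particular to real configurations,
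  with $K=\mathbb C$. The exceptional configurations then form a set
  of measure zero in $\PP^d(\RR)^n$. The transformation $g$ is real,
  since it maps $d+2$ real points in general position to real points.
  For $d=2$ we may take for $f$ either one of the invariants $a$ and
  $b$ of~\cite{BK2}.
\end{remark}

Following~\cite[Section~4]{BK2}, call a finite subset of $X$
\emph{reconstructible from $m$-subsets modulo $G$} if every finite
subset with the same multiset of $G$-orbits of $m$-subsets is a
translate of it. For $u\in X^m$ and $\tau\in\Sigma_m$ write
$u^\tau:=(u_{\tau(1)},\ldots,u_{\tau(m)})$. Let $\Pi$ be the set of
all $\tau$ with $u^\tau\in G(\Omega)u$ for generic $u$. Since
$u^\sigma$ is generic along with $u$, this is a normal subgroup of
$\Sigma_m$.

\begin{cor} \label{cActions}
  Let $G$ act faithfully on an irreducible variety $X$ of positive
  dimension, and let $m\ge4$. Suppose that a generic $(m-1)$-tuple has
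  trivial stabilizer and that $\Pi$ is not the alternating group. Then
  for all large $n$ and all $P$ in a dense open subset of $X^n$, the
  set $\{P_1,\ldots,P_n\}$ is reconstructible from $m$-subsets
  modulo~$G$. The hypotheses are satisfied in each of the following
  cases.
  \begin{enumerate}
  \item A generic $(m-2)$-tuple has trivial stabilizer. This is true
    for every faithful action if $m\ge\dim G+3$.
  \item $X=\PP^d$, $G$ is any closed subgroup of $\PGL_{d+1}$, and
    $m=d+3$.
  \end{enumerate}
\end{cor}

\begin{proof}
  By Rosenlicht's theorem~\cite{Rosenlicht} there exist a dense open
  subset $U\subseteq X^m$, stable under $\Sigma_m\times G$, and a
  regular map $f\colon U\to K^r$ whose non-empty fibers are exactly
  the orbits of $\Sigma_m\times G$. It is non-constant, because
  $\dim G\le(m-1)k$. A set with the same multiset of orbits as a
  configuration $P$ is itself a configuration of $n$ points with the
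  same values. By Theorems~\ref{tBand} and~\ref{tGroup}, it is enough
  to show that $f$ recognizes $G$.

  If $u$ is generic and $f(u')=f(u)$, then
  $T:=\{\tau\mid u'\in G(\Omega)u^\tau\}$ is a coset of $\Pi$. Let
  $\Sigma_{m-1}$ be the stabilizer of the first index. The group $\Pi$
  is trivial, all of $\Sigma_m$, or the Klein four-group with $m=4$.
  In each case the image of $\Sigma_{m-1}$ has trivial centralizer in
  $\Sigma_m/\Pi$. So if $T$ is stable under conjugation by
  $\Sigma_{m-1}$, it contains the identity.

  For~(S1), take $u=(x,z)$ and $u'=(x',z)$ with $z$ generic over
  $K(x,x')$. For $\sigma\in\Sigma_{m-1}$ the pair
  $(u^\sigma,u'^\sigma)$ is conjugate to $(u,u')$, so $T$ is stable
  under conjugation by $\sigma$. Hence $u'=g(u)$ for some $g$. As $g$
  fixes $z$, it is the identity, and $x'=x$. For~(S2), take $u$
  generic over a field of definition $E$ of $\varphi$, and put
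  $u':=\varphi(u)$. For the same reason $u'=g(u)$ for some $g$. This
  $g$ is determined by its effect on $u_2,\ldots,u_m$, so it is
  defined over $E(u_2,\ldots,u_m)$. Since $u_1$ is generic over this
  field and $\varphi(u_1)=g(u_1)$, we obtain $\varphi=g$.

  In case~(a), suppose that $g(u)=u^\tau$ with $\tau(i)=j\ne i$. The
  $m-2$ entries other than $u_i$ and $u_j$ are sent to entries other
  than $u_j$. So $g$ is defined over the field generated by the
  entries other than $u_j$, and the same then holds for $u_j=g(u_i)$.
  This is absurd, so $\Pi$ is trivial. For a faithful action, each
  further generic point lowers the dimension of the stabilizer until
  it is finite, and one more point makes it trivial. So $\dim G+1$
  points suffice.

  In case~(b), $d+2$ points in general position have trivial
  stabilizer. Project the last four of $d+3$ generic points from the
  span of the others to a line. Their cross ratio is $G$-invariant and
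  is changed by a 3-cycle, so $\Pi$ does not contain the alternating
  group.
\end{proof}

For closed subgroups of $\PGL_3$ and large $n$, part~(b) lowers the
subset size six of~\cite[Section~4]{BK2} to five.

\begin{ex}
  We close by showing that our main hypotheses are needed. Let $X=K$,
  $m=2$ and $f(x,y)=(x-y)^2$.

  Any $N$ numbers occur among the values of a suitable configuration
  of $2N$ points, so the size of $Q$ has to be restricted. If
  $A,B\subset K$ are generic finite sets with at least three elements
  each, then $A+B$ and $A-B$ have the same distribution of values but
  are not congruent. So for infinitely many $n$ some configurations
  $P$ must be excluded.

  If $G$ is the group of translations, then~(S2) fails because of the
  map $x\mapsto-x$. Correspondingly, $P$ and $-P$ cannot be told
  apart, as was observed in~\cite{BK2}. Passing to the non-symmetric
  invariant $x-y$ does not help. The configurations $P$ and $-P$ still
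  have the same distribution of values on ordered pairs, but for
  generic $P$ and $n\ge3$ no renumbering of the points matches these
  values. So the symmetry of $f$ cannot simply be omitted from
  Corollary~\ref{cFull}.
\end{ex}

\end{document}
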